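\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\medskip}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dis}{\operatorname{dis}}

\begin{document}
\title{The graph classes of bounded $k$-strong induced arboricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-strong induced arboricity $f_k(G)$ is the least number of induced forests, with at least $k$ edges in every component, that cover all edges of $G$ lying in such a forest. Axenovich, Gon\c{c}alves, Rollin and Ueckerdt showed that each $f_k$ is bounded on classes of bounded expansion, and also on some classes that are not even nowhere dense.

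We determine exactly which hereditary classes have this property. For every $k$ we give a finite list of obstructions, each obtained from a graph of large chromatic number by replacing its edges with a fixed gadget. For graphs of bounded degeneracy we prove more: up to a constant factor, the largest value of $f_k$ on an induced subgraph is the logarithm of the largest chromatic number of an obstruction. It follows that a triangle-free hereditary class has every $f_k$ bounded as soon as $f_2$ is bounded, while for hereditary classes closed under gluing triangles bounded expansion is necessary. We also characterize the monotone classes of bounded degeneracy that have bounded adjacent closed vertex-distinguishing number.
\end{abstract}

\section{Introduction}

All graphs are finite, simple and have at least one vertex. An induced forest of a graph $G$ is \emph{$k$-strong} if each of its components has at least $k$ edges. An edge is \emph{$k$-valid} if it lies in an induced tree with $k$ edges, called a \emph{witness tree}. The \textbf{\emph{$k$-strong induced arboricity}} $f_k(G)$ is the least number of $k$-strong forests that cover the $k$-valid edges. A class is \emph{$f_k$-bounded} if $f_k$ is bounded on it, and \emph{$f$-bounded} if this holds for every $k$.

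These notions are due to Axenovich, Gon\c{c}alves, Rollin and Ueckerdt~\cite{AGRU}. Using low tree-depth colorings, they proved that classes of bounded expansion are $f$-bounded. They deduced that the adjacent closed vertex-distinguishing number $\dis[G]$ is bounded on such classes, which answered a question from~\cite{AHP} on planar graphs. They also found nowhere dense classes that are not $f$-bounded and $f$-bounded classes that are not nowhere dense. So neither of these notions of sparsity describes the $f$-bounded classes.

For ordinary arboricity, Nash-Williams' formula~\cite{NW} identifies dense subgraphs as the only obstruction. For $f_1$ the obstruction is known as well. Axenovich, D\"orr, Rollin and Ueckerdt~\cite{ADRU}, building on Dvo\v{r}\'ak~\cite{Dv08}, showed that a class is $f_1$-bounded if and only if its members do not contain $1$-subdivisions of graphs of arbitrarily large chromatic number. Bradshaw, Clow and Xu~\cite{BCX} gave logarithmic bounds for covers of degenerate graphs by induced star forests, and hence for $f_1$. To our knowledge, no characterization was known for any $k\geq2$. The new difficulty is that an edge may have many witness trees, and these must be chosen compatibly for all edges at once.

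We describe the obstructions as follows. A \emph{link} is a graph with two specified non-adjacent vertices, its \emph{ends}, called the \emph{tail} and the \emph{head}. Its other vertices are \emph{inner}. For a link $L$ and an orientation $D$ of a graph, let $L(D)$ arise from $D$ by replacing each arc $uv$ with a new copy of $L$ with tail $u$ and head $v$. We need two kinds of links.
\begin{itemize}
\item For $i=1,2$, the link $S_i$ is a path with $i$ inner vertices. Thus $S_i(D)$ is the $i$-subdivision of $D$.
\item A \textbf{\emph{flag}} of \emph{length} $\ell\geq4$ consists of a path $p_0p_1\cdots p_\ell$ and one more vertex $s$. The vertex $s$ is adjacent to $p_0$, to $p_1$, and to a possibly empty set of pairwise non-adjacent vertices $p_j$ with $3\leq j\leq \ell-3$. The tail is $s$ and the head is $p_\ell$. If the set is empty, the flag is a triangle with a pendant path, and we call it \emph{plain}.
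\end{itemize}
Let
\begin{align*}
\sigma_i(G)&=\max\{\chi(D): S_i(D)\text{ is a subgraph of }G\},\\
\iota_L(G)&=\max\{\chi(D): L(D)\text{ is an induced subgraph of }G\}.
\end{align*}
Put $\psi_1(G)=\sigma_1(G)$. For $k\geq2$, let $\psi_k(G)$ be the maximum of $\sigma_1(G)$, $\sigma_2(G)$ and the numbers $\iota_F(G)$, where $F$ ranges over the finitely many flags of length at most $k$.

\paragraph{Our results:}
Our main theorem says that these are the only obstructions.

\begin{theorem}\label{thm:main}
For a hereditary class $\cC$ and an integer $k\geq1$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\cC$ is $f_j$-bounded for every $j\leq k$.
\item $\cC$ is $f_k$-bounded and has bounded clique number.
\item $\psi_k$ is bounded on $\cC$.
\end{enumerate}
In particular, $\cC$ is $f$-bounded if and only if each of $\sigma_1$, $\sigma_2$ and $\iota_F$, for $F$ a flag, is bounded on $\cC$.
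\end{theorem}

\begin{remark}
Heredity cannot be dropped: for each $k\geq2$ there are graphs with $f_k\leq3$ that contain induced $2$-subdivisions of arbitrarily large cliques~\cite{AGRU}. For monotone classes it suffices to consider plain flags, since every flag contains the plain flag of the same length.
\end{remark}

Theorem~\ref{thm:main} comes from an estimate for individual graphs, which can be read as an approximate analogue of Nash-Williams' formula. Let $f_k^*(G)$ be the maximum of $f_k(H)$ over the induced subgraphs $H$ of $G$.

\begin{theorem}\label{thm:formula}
For all $k,d\geq1$ there is a constant $c$ such that every $d$-degenerate graph $G$ satisfies
\[
c^{-1}\log\bigl(2\psi_k(G)\bigr)\;\leq\;1+f_k^*(G)\;\leq\;c\log\bigl(2\psi_k(G)\bigr).
\]
\end{theorem}

For $k=1$, both theorems follow from the work in~\cite{ADRU,BCX,Dv08}. The cases $k\geq 2$ are new. Our proof does not use tree-depth, and it gives a different proof of the main theorem of~\cite{AGRU}. The next statement includes a converse of that theorem. To \emph{glue a triangle} is to add a new vertex adjacent to exactly the two ends of an edge.

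\begin{corollary}\label{cor:consequences}
\begin{enumerate}[label=(\roman*)]
\item A hereditary class of triangle-free graphs is $f$-bounded if and only if it is $f_2$-bounded, and this holds if and only if $\sigma_1$ and $\sigma_2$ are bounded on it.
\item A hereditary class closed under gluing triangles is $f$-bounded if and only if it has bounded expansion.
\item For $k\geq2$, every $f_k$-bounded hereditary class of bounded clique number is $f_{k-1}$-bounded. The converse is true for $k=3$ and false for every other $k$.
\item For fixed $k\geq1$ and $d\geq2$, the maximum of $f_k$ over $d$-degenerate graphs of maximum degree at most $\Delta$ is $\Theta(\log\Delta)$.
\end{enumerate}
\end{corollary}

The same method applies to the distinguishing number. Here $1$-subdivisions and flags do no harm, and a single obstruction remains.

\begin{theorem}\label{thm:dis}
For every $d\geq1$ there is a constant $c$ such that every $d$-degenerate graph $G$ satisfies
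\[
\sigma_2(G)\;\leq\;\max_{H\subseteq G}\dis[H]\;\leq\;\bigl(2\sigma_2(G)\bigr)^c .
\]
Hence $\dis$ is bounded on a monotone class of bounded degeneracy if and only if $\sigma_2$ is.
\end{theorem}

For example, $\dis$ is bounded on the class of all $1$-subdivisions, where $\sigma_2\leq3$, although this class is not $f_k$-bounded for any $k$.

\paragraph{Organization of the paper:}
Section~\ref{sec:prelim} contains definitions and the results that we quote. In Section~\ref{sec:links} we turn the absence of obstructions into vertex colorings. Section~\ref{sec:trees} contains the central construction, a choice of witness trees that overlap heavily only at their roots. Theorems~\ref{thm:formula} and~\ref{thm:dis} are proved in Sections~\ref{sec:formula} and~\ref{sec:dis}. Theorem~\ref{thm:main} and Corollary~\ref{cor:consequences} follow in Section~\ref{sec:main}, and Section~\ref{sec:conclusions} lists open questions.

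\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:}
We write $[n]=\{1,\dots,n\}$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. Logarithms are binary.

\paragraph{Graph parameters and graph class properties:}
\begin{description}
\item[Closure.] A class is \emph{hereditary} if it is closed under induced subgraphs, and \emph{monotone} if it is closed under subgraphs.
\item[Degeneracy.] A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. We always fix such an order. The earlier neighbors of a vertex are its \emph{parents}, and the later ones its \emph{children}.
\item[Bounded expansion.] A class has \emph{bounded expansion} if for every $r$ there is a bound on the average degree of the graphs $H$ such that some member of the class contains a subdivision of $H$ with at most $r$ new vertices per edge. See~\cite{NO} for equivalent definitions.
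\item[Distinguishing number.] The number $\dis[G]$ is the least $t$ for which there is a labeling $\lambda\colon V(G)\to[t]$ with $\sum_{v\in N[x]}\lambda(v)\neq\sum_{v\in N[y]}\lambda(v)$ for every edge $xy$ with $N[x]\neq N[y]$.
\end{description}

We use three elementary facts.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} The chromatic number of a union of graphs is at most the product of their chromatic numbers. A loopless digraph with out-degrees at most $b$ is $(2b+1)$-colorable.
\item\label{P2} In a $d$-degenerate graph, any $n$ vertices span at most $dn$ edges, and any $k(d+1)$ vertices include $k$ independent ones.
\item\label{P3} For $n,b\geq1$ there is a family of at most $3(b+1)^2\ln n+1$ subsets of $[n]$ with the following property. Whenever $i\in[n]$, $W\subseteq[n]\setminus\{i\}$ and $|W|\leq b$, some member contains $i$ and is disjoint from $W$.
\end{enumerate}
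Fact~\ref{P3} is the standard bound for cover-free families, used for induced star forests in~\cite{BCX}. To see it, form each set by including each element independently with probability $1/(b+1)$. A given pair $(i,W)$ is served by one set with probability at least $1/(3(b+1))$, and there are at most $n^{b+1}$ pairs.

The following two theorems are needed only in Section~\ref{sec:main}.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dv08}; see also~\cite{DOW}]\label{thm:degree}
For every $t$, each graph $G$ of sufficiently large average degree has $\sigma_1(G)\geq t$.
\end{theorem}

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dv18}]\label{thm:induced}
If a class does not have bounded expansion, then for some $r\geq0$ its members contain, as induced subgraphs, the $r$-subdivisions of graphs of arbitrarily large average degree.
\end{theorem}

In Sections~\ref{sec:links}--\ref{sec:dis} we fix $k,d\geq1$ and a $d$-degenerate graph $G$, and we write $\sigma_i$, $\iota_L$, $\psi_k$ for the values on $G$. There a quantity is called \emph{bounded} if it is at most a number depending only on $k$ and $d$. An indexed family of sets has \emph{bounded overlap} if each vertex belongs to a bounded number of them.

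\section{Colorings from excluded links}\label{sec:links}

The idea of the first lemma is due to Dvo\v{r}\'ak~\cite{Dv08}.

\begin{lemma}\label{lem:base}
There is a proper coloring of $G$ with at most $(d+1)\sigma_1^{\binom d2}$ colors in which the parents of each vertex have pairwise distinct colors.
\end{lemma}
\begin{proof}
Let $U$ be a class of a proper $(d+1)$-coloring. For $1\leq i<j\leq d$, let $D_{ij}$ be the graph on $U$ in which two vertices are adjacent if they are the $i$-th and the $j$-th parent of some vertex. Such a vertex lies outside $U$ and accounts for only one edge of $D_{ij}$. Hence $S_1(D_{ij})\subseteq G$ and $\chi(D_{ij})\leq\sigma_1$. Refine $U$ by the product of proper colorings of all the $D_{ij}$.
\end{proof}

The second lemma sorts overlapping links into induced copies of graphs $L(D)$. A related step, for average degree in place of chromatic number, appears in~\cite{Dv18}.

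\begin{lemma}\label{lem:clean}
Let $k\geq2$, and let $\cQ$ be a non-empty family of induced copies in $G$ of $S_2$ and of flags of length at most $k$. Suppose that each $Q\in\cQ$ has a set $X_Q\subseteq V(G)$ that contains the inner vertices of $Q$ and neither of its ends, such that
\begin{enumerate}[label=(\alph*)]
\item the sets $X_Q$ have bounded overlap, and
\item every vertex outside $X_Q$ that is adjacent to an inner vertex of $Q$ has a common neighbor in $X_Q$ with an end of $Q$.
\end{enumerate}
Let $\iota$ be the largest $\iota_L$ over the links $L$ occurring in $\cQ$, and let $H$ be the graph on $V(G)$ that joins the two ends of each $Q\in\cQ$. Then $\chi(H)\leq(2\sigma_1\iota)^c$ for a bounded $c$.
\end{lemma}
\begin{proof}
Whenever a vertex $w$ lies in $X_Q$ or is a child of a vertex of $X_Q$, draw an arc from $w$ to each end of $Q$ other than $w$. By (a), the out-degrees are bounded. Color this digraph properly with a bounded number of colors, and take the product with the coloring of Lemma~\ref{lem:base}. Let $U$ be one of the resulting classes. It is independent in $G$.

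Suppose that both ends of $Q$ lie in $U$. Then no vertex of $U$ lies in $X_Q$ or is a child of a vertex of $X_Q$. So every neighbor in $U$ of a vertex $p\in X_Q$ is a parent of $p$, and therefore $p$ has at most one neighbor in $U$. By (b), the ends of $Q$ are the only vertices of $U$ adjacent to inner vertices of $Q$.

Next draw an arc from $Q$ to $Q'\neq Q$ if an inner vertex of $Q'$ equals, or is a parent of, an inner vertex of $Q$. Each $Q$ has at most $k$ inner vertices, so the out-degrees are again bounded. By~\ref{P1}, we can split $\cQ$ into a bounded number of subfamilies, each consisting of copies of one link $L$ whose sets of inner vertices are pairwise disjoint and non-adjacent.

In such a subfamily, consider the copies with both ends in $U$, and keep one for each unordered pair of ends. Together with $U$ they form an induced subgraph $L(D)$ of $G$, so $\chi(D)\leq\iota$. Thus $H[U]$ is a union of a bounded number of $\iota$-colorable graphs. Multiplying by the number of classes $U$ gives the bound.
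\end{proof}

\section{Rooted witness trees}\label{sec:trees}

Put $R=k(d+1)+d$ and $M=4R^k$. For an edge $e$, let $C_e$ be the set of common neighbors of its ends. No induced tree containing $e$ meets $C_e$. Let $V_j(e)$ be the set of vertices at distance $j$ from the ends of $e$ in $G-C_e$, so that $V_0(e)$ consists of the two ends.

A vertex of $V_j(e)$ is \emph{rich} if it has at least $R$ neighbors in $V_{j+1}(e)$. Let $h=h(e)$ be the least $j<k$ for which $V_j(e)$ contains a rich vertex, and let $h=k$ if there is no such $j$. Then
\begin{equation}\label{eq:ball}
|V_0(e)\cup\dots\cup V_h(e)|\leq2(1+R+\dots+R^h)\leq M.
\end{equation}

If $h<k$, we call $e$ \emph{rooted} and choose a rich vertex $r_e\in V_h(e)$ as its \emph{root}. If $h=0$ and both ends are rich, we choose the earlier one. We also fix a path
\[
p_0p_1\cdots p_{h+1}\quad\text{with}\quad p_0p_1=e,\quad p_{j+1}\in V_j(e)\ \ (0\leq j\leq h),\quad p_{h+1}=r_e,
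\]
the \emph{spine} of $e$. It has at most $k$ edges. It is induced, since it advances one layer at a time and avoids $C_e$. Finally, let
\[
X_e=\begin{cases}V_0(e)\cup\dots\cup V_{h-1}(e)&\text{if }h\geq1,\\ \{p_0\}&\text{if }h=0.\end{cases}
\]
For a rooted edge, $X_e$ contains $p_0,\dots,p_h$ and does not contain $r_e$.

The vertices of $X_e$ may have large degree in $G$. The next lemma shows that they nevertheless serve few edges.

\begin{lemma}\label{lem:overlap}
The sets $X_e$, $e\in E(G)$, have bounded overlap.
\end{lemma}
\begin{proof}
Say that $e$ is \emph{tight at} $v$ if $v$ has at most $M$ neighbors outside $C_e$. Put $t=M+d+1$.

\begin{claim}
If $\deg(v)\geq t$, then at most $d(d+1)t$ edges are tight at $v$.
\end{claim}
\begin{claimproof}
Fix a set $Y$ of $t$ neighbors of $v$, and let $Z$ be the set of vertices outside $Y$ with at least $d+1$ neighbors in $Y$. By~\ref{P2}, $(d+1)|Z|\leq d(t+|Z|)$, so $|Z|\leq dt$. If $e$ is tight at $v$, then $|C_e\cap Y|\geq d+1$, so both ends of $e$ lie in $Y\cup Z$. This set spans at most $d(d+1)t$ edges.
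\end{claimproof}

Fix $v$, and consider the edges $e$ with $v\in X_e$. If $h(e)=0$ and $v$ is rich, then $v$ is a child of the other end of $e$, and there are at most $d$ such edges. In every other case there is a path on at most $k$ vertices from $v$ to an end of $e$ such that $e$ is tight at all its vertices. Indeed, for $h(e)=0$ the one-vertex path will do, because $v$ is not rich. For $h(e)\geq1$, take a path descending through the layers and apply~\eqref{eq:ball}.

Follow this path from $v$ up to the first vertex $v'$ that has degree at least $t$ or is an end of $e$. There are at most $1+t+\dots+t^{k-1}$ possibilities for $v'$. Given $v'$, there are at most $d(d+1)t$ possibilities for $e$: by the Claim if $\deg(v')\geq t$, and because $e$ is incident to $v'$ otherwise.
\end{proof}

\begin{lemma}\label{lem:leaves}
For each rooted edge $e$ one can choose an independent set $I_e\subseteq V_{h(e)+1}(e)$ of $k$ children of $r_e$ so that the sets $I_e$ have bounded overlap.
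\end{lemma}
\begin{proof}
Every vertex has at most $d$ parents, so it suffices to treat the set $E_u$ of edges with a fixed root $u$. Let $n=\deg(u)$, and let $a$ be the bound from Lemma~\ref{lem:overlap}. For $e\in E_u$ the set $X_e$ contains a neighbor of $u$, so $|E_u|\leq an$.

Let $A_e$ be the set of children of $u$ in $V_{h(e)+1}(e)$. Since $|A_e|\geq R-d=k(d+1)$, a choice of $I_e$ is possible by~\ref{P2}. If $n<4(M+d)$, then $|E_u|$ is bounded and we choose arbitrarily. So assume that $n\geq4(M+d)$, which implies $n\geq16d$.

Call $e\in E_u$ \emph{exceptional} if $|A_e|<n/2$. By~\eqref{eq:ball}, all but at most $M+d\leq n/4$ neighbors of $u$ lie in $A_e\cup C_e$. Hence both ends of an exceptional edge belong to the set $Z$ of vertices with at least $n/4$ neighbors in $N(u)$. Counting the edges spanned by $Z\cup N(u)$ gives $|Z|n/4\leq2d(|Z|+n)$, and so $|Z|\leq16d$. There are thus at most $16d^2$ exceptional edges, and for them we choose arbitrarily.

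Process the other edges of $E_u$ one at a time. Call a vertex \emph{full} once it has been used $4ka$ times in this process. There are at most $kan$ uses in total, so at most $n/4$ vertices are ever full. Hence $A_e$ always contains at least $n/4\geq k(d+1)$ vertices that are not full, and we choose $I_e$ among them.
\end{proof}

We now assign an induced tree $T_e$ with at least $k$ edges, containing $e$, to every $k$-valid edge $e$.
\begin{itemize}
\item If $e$ is rooted, $T_e$ consists of the spine and the edges from $r_e$ to $I_e$. It is induced, because a vertex of $V_{h+1}(e)$ has no neighbor among $p_0,\dots,p_h$. (For $h=0$ this uses $I_e\cap C_e=\emptyset$.) In particular, rooted edges are $k$-valid. Put $B_e=V(T_e)\setminus\{r_e\}$.
\item If $e$ is $k$-valid and not rooted, $T_e$ is any witness tree, and $B_e=V(T_e)$. This tree avoids $C_e$ and has $k+1$ vertices, so $B_e\subseteq X_e$.
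\end{itemize}
By Lemmas~\ref{lem:overlap} and~\ref{lem:leaves}, the sets $B_e$ have bounded overlap. Let $Y_e$ consist of the vertices of $T_e$ and all their parents. Then $|Y_e|\leq b$, where $b=(2k+1)(d+1)$.

\begin{lemma}\label{lem:groups}
The $k$-valid edges can be partitioned into a bounded number of \emph{groups}, each containing only rooted or only unrooted edges, such that $B_{e'}\cap Y_e=\emptyset$ for any distinct $e,e'$ in one group.
\end{lemma}
\begin{proof}
Draw an arc from $e$ to $e'\neq e$ if $B_{e'}$ meets $Y_e$. The out-degrees are bounded, so~\ref{P1} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}\label{sec:formula}

\subsection{The upper bound}

Since $\psi_k$ does not increase on passing to an induced subgraph, it suffices to bound $f_k(G)$. Let $\Gamma$ be the graph on $V(G)$ in which, for each rooted edge $e$, the root $r_e$ is joined to all other vertices of $Y_e$.

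\begin{claim}
We have $\chi(\Gamma)\leq(2\psi_k)^c$ for a bounded $c$.
\end{claim}
\begin{claimproof}
Consider a rooted edge $e$ with root $u$ and spine $p_0\cdots p_{h+1}$, and a vertex $w\in Y_e\setminus\{u\}$. We distinguish four types of pairs $(e,w)$. By~\ref{P1} we may color the corresponding edges $uw$ of $\Gamma$ separately for each type.
\begin{enumerate}[label=(\arabic*)]
\item \emph{The vertices $u$ and $w$ are adjacent in $G$ or have a common child.} Use Lemma~\ref{lem:base}.
\item \emph{The vertex $w$ lies in $X_e$ or is a child of a vertex of $X_e$.} Direct these edges from $w$ to $u$. The out-degrees are bounded by Lemma~\ref{lem:overlap}.
\item \emph{The vertex $u$ is a child of a vertex of $X_e$.} Direct these edges from $u$ to $w$. The out-degrees are bounded by Lemma~\ref{lem:overlap} and $|Y_e|\leq b$.
\item \emph{None of the above holds.}
\end{enumerate}

Let $(e,w)$ have type (4). Then $w\notin X_e$ and $w$ is not adjacent to $u$. Moreover, $u$ and $w$ have no common neighbor in $X_e$, since both would be its parents. In particular, $w$ is not adjacent to $p_h$. The vertex $w$ is neither a vertex of $T_e$ nor a parent of a vertex of $I_e\cup\{u\}$, since these cases have type (1) or (2). Thus $w$ is adjacent to some $p_j$ with $j<h$. It follows that $h\geq1$ and $k\geq2$. The definition of the layers gives:
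\begin{equation}\label{eq:nbrs}
\text{if $h\geq2$, then every neighbor of $p_0,\dots,p_{h-1}$ lies in $X_e\cup C_e$.}
\end{equation}
We find an induced link $Q$ with ends $w$ and $u$.

If $w$ is adjacent to $p_{h-1}$, let $Q$ be the path $wp_{h-1}p_hu$. This is an induced copy of $S_2$.

Otherwise $j\leq h-2$, so $w\in C_e$ by~\eqref{eq:nbrs}, and $w$ is adjacent to $p_0$ and $p_1$. Take the largest $i$ such that $w$ is adjacent to both $p_i$ and $p_{i+1}$. As $w$ is adjacent to none of $p_{h-1},p_h,p_{h+1}$, we have $i\leq h-3$. By the choice of $i$, the vertices $w,p_i,\dots,p_{h+1}$ induce a flag $Q$ with tail $w$ and head $u$. Its length $h+1-i$ lies between $4$ and $k$.

Put $X_Q=X_e$. We check the hypotheses of Lemma~\ref{lem:clean}. Condition (a) holds by Lemma~\ref{lem:overlap}, since each edge $e$ gives at most $b$ links. Condition (b) is clear for $S_2$, where each inner vertex is adjacent to an end. For a flag, let $v\notin X_e$ be adjacent to an inner vertex. If $v$ is adjacent to $p_h$, then it shares this neighbor with $u$. If not, then $v\in C_e$ by~\eqref{eq:nbrs}, and $v$ shares the neighbor $p_0\in X_e$ with $w$. So Lemma~\ref{lem:clean} applies, with $\iota\leq\psi_k$, and colors the edges of type (4).
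\end{claimproof}

Fix a proper coloring $\gamma\colon V(\Gamma)\to[n]$ with $n\leq(2\psi_k)^c$. For $A\subseteq[n]$, say that $A$ \emph{selects} a rooted edge $e$ if $r_e$ is the only vertex of $Y_e$ with a color in $A$ and $\gamma(r_e)\in A$. By~\ref{P3} there is a family of at most $3(b+1)^2\ln n+1$ sets $A$ such that every rooted edge is selected by one of them.

\begin{claim}
Fix a group of rooted edges and a set $A$. The union of the trees $T_e$ over the edges of the group selected by $A$ is a $k$-strong forest, unless it is empty.
\end{claim}
\begin{claimproof}
Let $e\neq e'$ be two such edges. By Lemma~\ref{lem:groups}, the only vertex of $T_{e'}$ that can lie in $Y_e$ is $r_{e'}$. As $\gamma(r_{e'})\in A$, this happens only if $r_{e'}=r_e$. Thus two of the trees can meet only in a common root. Their union is therefore a forest, and each component has at least $k$ edges.

Now let $v$ and $w$ be vertices of the union that are adjacent in $G$, with $w$ a parent of $v$. Choose $e$ with $v\in V(T_e)$. Then $w\in Y_e$, and by the previous paragraph $w\in V(T_e)$. Since $T_e$ is induced, it contains the edge $vw$. So the union is induced.
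\end{claimproof}

In a group of unrooted edges the trees are pairwise disjoint and non-adjacent by Lemma~\ref{lem:groups}, so they form a single $k$-strong forest. The number of groups is bounded, and hence $f_k(G)$ is at most a bounded multiple of $\log(2\psi_k)$.

\subsection{The lower bound}

Given a cover of a graph by forests $F_1,\dots,F_m$, call $\{i: v\in V(F_i)\}$ the \emph{signature} of the vertex $v$.

\begin{lemma}\label{lem:lower1}
If $m=f_k(G)$, then $\sigma_1\leq2^m\bigl(2m+k(d+1)\bigr)$.
\end{lemma}
\begin{proof}
Take an optimal cover of $G$, let $S_1(D)\subseteq G$, and let $U$ be a set of vertices of $D$ with the same signature. Consider an edge of $D[U]$ and its path $upv$ in $G$. If $up$ or $pv$ is $k$-valid, then it lies in some $F_i$. This induced forest contains both $u$ and $v$, and hence the whole path. So these edges of $D[U]$ split into $m$ forests.

By~\ref{P2}, any $k(d+1)$ edges at a vertex of $G$ include an induced star with $k$ edges. Hence each vertex is incident to fewer than $k(d+1)$ edges that are not $k$-valid, and the remaining edges of $D[U]$ form a graph of maximum degree less than $k(d+1)$. So every subgraph of $D[U]$ has average degree less than $2m+k(d+1)$. This bounds $\chi(D[U])$, and there are at most $2^m$ signatures.
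\end{proof}

\begin{lemma}\label{lem:lower2}
Let $k\geq2$ and $m=f_k^*(G)$. If $L$ is $S_2$ or a flag of length at most $k$, then $\iota_L\leq\max\{k,\,2m2^m\}$.
\end{lemma}
\begin{proof}
Let $H=L(D)$ be an induced subgraph of $G$ with $\chi(D)>k$. Passing to a critical subgraph, we may assume that $D$ has minimum degree at least $k$. Cover the $k$-valid edges of $H$ by at most $m$ forests that are $k$-strong in $H$.

Consider a copy of $L$ with tail $s$ and head $t$. Let $e$ be its middle edge if $L=S_2$, and its edge $p_0p_1$ if $L$ is a flag. Deleting $s$ from this copy leaves an induced path that contains $e$ and ends at $t$. Adding one neighbor of $t$ from each of $k-1$ other copies of $L$ gives an induced tree with at least $k$ edges. So $e$ is $k$-valid in $H$ and lies in some forest $F_i$ of the cover.

If $L=S_2$, then $F_i$ contains $s$ or $t$, because $k\geq2$. If $s$ and $t$ have the same signature, then $F_i$ contains the whole link. So each signature class induces a union of $m$ forests in $D$, and $\chi(D)\leq2m2^m$.

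If $L$ is a flag, then $s\notin V(F_i)$, because $sp_0p_1$ is a triangle. The component of $e$ in $F_i$ has at least $k+1$ vertices, whereas the flag has at most $k$ inner vertices. Hence $t\in V(F_i)$. So the signatures color $D$ properly, and $\chi(D)\leq2^m$.
\end{proof}

It remains to bound $\sigma_2$ when $k\geq2$. Let $S_2(D)\subseteq G$, and split the edges of $D$ into three graphs according to their paths in $G$. The edges whose ends are adjacent in $G$ form a $(d+1)$-colorable graph. Among the others, a path with a chord has an inner vertex adjacent to both ends, so the edges with such paths form a $\sigma_1$-colorable graph. The remaining paths are induced, and Lemma~\ref{lem:clean} applies to them with $X_Q$ equal to the set of inner vertices. Thus
\[
\sigma_2\leq(d+1)\,\sigma_1\,(2\sigma_1\iota_{S_2})^c
\]
for a bounded $c$. With Lemmas~\ref{lem:lower1} and~\ref{lem:lower2}, this shows that $\log(2\psi_k)$ is at most a bounded multiple of $1+f_k^*(G)$. \qed

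\section{Proof of Theorem~\ref{thm:dis}}\label{sec:dis}

For an edge $e=xy$, let $N_x=N(x)\setminus N[y]$ and $N_y=N(y)\setminus N[x]$. A labeling $\lambda$ distinguishes $x$ from $y$ exactly when
\[
\delta_e(\lambda)=\sum_{v\in N_x}\lambda(v)-\sum_{v\in N_y}\lambda(v)\neq0 .
\]
For the middle edge $e$ of a link $uxyv$ in $S_2(D)$ we have $\delta_e(\lambda)=\lambda(u)-\lambda(v)$. Hence $\dis[S_2(D)]\geq\chi(D)$, which gives the lower bound.

For the upper bound it suffices to bound $\dis[G]$, since $\sigma_2$ is monotone under subgraphs. If $N_x$ and $N_y$ are both empty, there is no requirement. If exactly one is empty, every positive labeling works. Call the other edges \emph{relevant}. We apply Section~\ref{sec:trees} with $k=2$, and treat different sets of relevant edges modulo different primes. This use of the Chinese Remainder Theorem follows~\cite{AHP}.

\begin{claim}
Let $q>d$ be a prime. For each group there is a labeling $\lambda\colon V(G)\to\mathbb Z_q$ with $\delta_e(\lambda)\neq0$ for all edges $e$ of the group with $h(e)=0$.
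\end{claim}
\begin{claimproof}
For each such edge $e$ pick $w_e\in I_e$. Let $Z$ be the set of these vertices, and give label $0$ to all vertices outside $Z$.

Write $e=xy$ with root $x$. By Lemma~\ref{lem:groups}, the sets $B_{e'}$ of the group are pairwise disjoint and non-adjacent. As $y\in B_e$ and $w_e\notin N[y]$, we get $N[y]\cap Z=\emptyset$. Therefore $\delta_e(\lambda)$ is the sum of the labels on $N(x)\cap Z$. This set is non-empty and depends only on $x$.

No vertex of $Z$ is a parent of $x$: the vertex $w_e$ is a child of $x$, and the other vertices of $Z$ avoid $Y_e$. So each vertex of $Z$ is adjacent to at most $d$ of the roots under consideration. Label $Z$ one vertex at a time. When we label the last neighbor in $Z$ of a root, we avoid the one value that makes its sum zero. At most $d<q$ values are excluded at each step.
\end{claimproof}

\begin{claim}
For a bounded $c$ there are a prime $q_0\leq(2\sigma_2)^c$ and a labeling $\lambda\colon V(G)\to\mathbb Z_{q_0}$ with $\delta_e(\lambda)\neq0$ for all relevant edges $e$ with $h(e)\geq1$.
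\end{claim}
\begin{claimproof}
For such an edge $e=xy$ we have $|N_x|,|N_y|<R$ and $x,y\in X_e$. Consider all paths $uxyv$ with $u\in N_x$ and $v\in N_y$, over all these edges, and let $H$ be the graph on $V(G)$ joining the ends of each path. By Lemma~\ref{lem:overlap}, each vertex is an inner vertex of a bounded number of the paths.

By~\ref{P1}, we can color $V(G)$ with a bounded number of colors so that the inner vertices of each path differ in color from its ends. We can also split the paths into a bounded number of families, each with pairwise disjoint sets of inner vertices. The paths of one family with both ends in one color class, taking one for each pair of ends, form a subgraph $S_2(D)$. Hence $H$ has a proper coloring $\gamma$ with $n\leq(2\sigma_2)^{c'}$ colors, for a bounded $c'$.

Choose a prime $q_0$ with $(n+1)^{2R}<q_0\leq2(n+1)^{2R}$. Give each color an independent uniform value in $\mathbb Z_{q_0}$, and let $\lambda(v)$ be the value of $\gamma(v)$. The sets $\gamma(N_x)$ and $\gamma(N_y)$ are disjoint and non-empty, and $R<q_0$. So $\delta_e(\lambda)$ is a non-zero linear form in the values, and it vanishes with probability $1/q_0$. The form is determined by two multisets of fewer than $R$ colors, so at most $(n+1)^{2R}$ forms occur. With positive probability none vanishes.
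\end{claimproof}

Assign distinct bounded primes $q_1,\dots,q_g$, larger than $d$ and different from $q_0$, to the $g$ groups. Some labeling with values in $[q_0q_1\cdots q_g]$ reduces modulo each of these primes to the labeling given by the corresponding Claim. It has $\delta_e\neq0$ for every relevant edge. As $g$ is bounded, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Statement (i) implies (ii), because $f_1(K_n)=\binom n2$.

Assume (ii), and let $f_k\leq m$ on $\cC$. By Ramsey's theorem there is a number $\rho$ such that any $\rho$ vertices of a graph in $\cC$ include $k$ independent ones. So each vertex is incident to fewer than $\rho$ edges that are not $k$-valid. Hence an $n$-vertex graph in $\cC$ has at most $(m+\rho/2)n$ edges. Since $\cC$ is hereditary, it has bounded degeneracy, and $f_k^*\leq m$ on $\cC$. The lower bound of Theorem~\ref{thm:formula} gives (iii).

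Assume (iii). Then $\sigma_1$ is bounded on all subgraphs of graphs in $\cC$, so $\cC$ has bounded degeneracy by Theorem~\ref{thm:degree}. Since $\psi_j\leq\psi_k$ for $j\leq k$, the upper bound of Theorem~\ref{thm:formula} gives (i). \qed

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
(i) Every flag contains a triangle, so $\psi_k=\psi_2$ on triangle-free graphs for all $k\geq2$. Apply Theorem~\ref{thm:main}.

(ii) For each of our links $L$, the graph $L(D)$ contains a subdivision of $D$ in which every path has at most $|V(L)|$ vertices. So bounded expansion bounds the degeneracy of $D$, and hence each $\psi_k$.

Conversely, suppose that $\cC$ is $f$-bounded and does not have bounded expansion. Take $r$ from Theorem~\ref{thm:induced}. We saw above that $\cC$ has bounded degeneracy, so $r\geq1$. Thus $\cC$ contains the $r$-subdivisions of graphs $H$ of arbitrarily large average degree, and by heredity also the $r$-subdivisions of their subgraphs. By Theorem~\ref{thm:degree}, these subgraphs include graphs $S_1(D)$ with $\chi(D)$ arbitrarily large. So $\cC$ contains the graph obtained from $D$ by replacing each arc with a path of $2r+2$ edges. Gluing a triangle to the first edge of each path gives $F(D)$, where $F$ is the plain flag of length $2r+2\geq4$. This contradicts Theorem~\ref{thm:main}.

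(iii) The first statement is part of Theorem~\ref{thm:main}. The converse for $k=3$ holds because $\psi_3=\psi_2$. Let $L=S_2$ if $k=2$, and let $L$ be the plain flag of length $k$ if $k\geq4$. The class of induced subgraphs of all graphs $L(D)$ has clique number at most $3$ and unbounded $\psi_k$. It suffices to show that $\psi_{k-1}\leq4$ on this class.

Otherwise some $L(D)$ contains $L'(D')$, where $L'$ is a link in the definition of $\psi_{k-1}$ and $D'$ has minimum degree at least $4$. Inner vertices of $L(D)$ have degree at most $3$, so all vertices of $D'$ are vertices of $D$. These are at pairwise distance at least $\max\{3,k\}$ in $L(D)$, while the ends of $L'$ are at smaller distance. This is a contradiction.

(iv) If $G$ contains $L(D)$, then $D$ has maximum degree at most $\Delta$. So $\psi_k(G)\leq\Delta+1$, and Theorem~\ref{thm:formula} gives the upper bound. For the lower bound apply Lemma~\ref{lem:lower1} to the $2$-degenerate graph $S_1(K_{\Delta+1})$.
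\end{proof}

\section{Conclusions}\label{sec:conclusions}

Within hereditary classes, $f$-boundedness is decided by the chromatic numbers of three kinds of substructures: $1$-subdivisions, $2$-subdivisions and induced flag subdivisions. Long subdivisions matter only when triangles restrict the choice of witness trees. This explains why $f$-bounded classes can be somewhere dense, and why they have bounded expansion once triangles may be glued freely.

We have not optimized the constants, and our arguments give nothing for exact values. In particular, the maximum of $f_1$ on planar graphs, which lies between $8$ and $10$~\cite{ADRU}, remains undetermined here. Two structural questions also remain. Can $\sigma_1$ be replaced by $\iota_{S_1}$ in Theorem~\ref{thm:main} for classes of bounded degeneracy? Does the characterization in Theorem~\ref{thm:dis} have an analogue for hereditary classes?

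\paragraph{Variations of $k$-strong induced arboricity:}
For a set $S$ of positive integers, the parameter $f_S$ of~\cite{AGRU} asks for one family of induced forests in which, for each $k\in S$, every $k$-valid edge lies in a component with at least $k$ edges. It satisfies $\max_{k\in S}f_k\leq f_S\leq\sum_{k\in S}f_k$. So for finite non-empty $S$, a hereditary class of bounded clique number is $f_S$-bounded if and only if $\psi_{\max S}$ is bounded on it. Our method does not reach infinite sets $S$, because its constants grow with $k$.

\begin{thebibliography}{9}
\bibitem{ADRU} M.~Axenovich, P.~D\"orr, J.~Rollin and T.~Ueckerdt. Induced and weak induced arboricities. \emph{Discrete Math.} 342 (2019). arXiv:1803.02152.
\bibitem{AGRU} M.~Axenovich, D.~Gon\c{c}alves, J.~Rollin and T.~Ueckerdt. The $k$-strong induced arboricity of a graph. \emph{European J. Combin.} 67 (2018). arXiv:1607.07174.
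\bibitem{AHP} M.~Axenovich, J.~Harant, J.~Przyby{\l}o, R.~Sot\'ak, M.~Voigt and J.~Weidelich. A note on adjacent vertex distinguishing colorings of graphs. \emph{Discrete Appl. Math.} 205 (2016).
\bibitem{BCX} P.~Bradshaw, A.~Clow and J.~Xu. Injective edge colorings of degenerate graphs and the oriented chromatic number. arXiv:2308.15654.
\bibitem{Dv08} Z.~Dvo\v{r}\'ak. On forbidden subdivision characterizations of graph classes. \emph{European J. Combin.} 29 (2008).
\bibitem{Dv18} Z.~Dvo\v{r}\'ak. Induced subdivisions and bounded expansion. \emph{European J. Combin.} 69 (2018). arXiv:1706.05766.
\bibitem{DOW} Z.~Dvo\v{r}\'ak, P.~Ossona de Mendez and H.~Wu. 1-subdivisions, the fractional chromatic number and the Hall ratio. \emph{Combinatorica} 40 (2020). arXiv:1812.07327.
\bibitem{NW} C.~St.~J.~A. Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.} 39 (1964).
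\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.
\end{thebibliography}
\end{document}
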